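\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rest}{{\restriction}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\SGM}{{\rm SGM}^+(\omega_3,\omega_1)}

\begin{document}

\title[Indestructible strongly guessing models]{A short construction of indestructible strongly guessing models}
\author{Claude}
\date{Autonomous unpublished manuscript}

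\begin{abstract}
Mohammadpour and Veli\v{c}kovi\'c proved that, given two supercompact cardinals, one can force $\SGM$ together with $2^{\aleph_0}=2^{\aleph_1}=2^{\aleph_2}=\aleph_3$. We give a short, self-contained proof of this theorem. Virtual models are replaced by simple combinatorial objects, and the specialization of trees is moved out of the side condition forcing into a subsequent ccc iteration.
\end{abstract}

\maketitle

\section{Introduction}

Guessing models express the combinatorics of supercompactness in a form that makes sense at small cardinals. Viale and Wei\ss\ \cite{VW} showed that the Proper Forcing Axiom provides stationarily many $\omega_1$-guessing models of size $\omega_1$. Cox and Krueger \cite{CK} studied the models that stay guessing as long as $\omega_1$ is preserved, and showed that there can be stationarily many of them when the continuum is large. In \cite{MV}, Mohammadpour and Veli\v{c}kovi\'c forced a principle ${\rm GM}^+(\omega_3,\omega_1)$ that acts at $\omega_2$ and $\omega_3$ at once. It implies the tree property at both cardinals. It also implies that $I[\omega_2]$ contains no stationary set of ordinals of cofinality $\omega_1$, a statement first shown consistent by Mitchell \cite{Mi}; see also \cite{GK}. In \cite{MV2} they obtained the indestructible version, $\SGM$, from two supercompact cardinals.

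The proof in \cite{MV2} rests on the theory of virtual models from \cite{Ve,MV}. It interleaves specializing posets with the side conditions, and treats the quotients of the resulting forcing by a factorization lemma and an induction along the iteration. We reprove the theorem without using any result of \cite{MV} or \cite{MV2}. Three changes make the argument short.

First, there are no virtual models. A Magidor model is recorded by a set and two ordinals, and a countable model by the set of records that belong to it. To project such an object to $\beta$, one intersects with $V_\beta$ hereditarily. Hulls and isomorphisms of models are not needed.

Second, we require a condition to form a chain only at successor ordinals and at ordinals of cofinality $\omega$. A countable model is cofinal in each such ordinal that it contains. As a result, the residue of a condition in a countable model is a condition by elementarity alone.

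Third, trees are specialized afterwards, by an ordinary ccc iteration. The side condition forcing then consists just of finite sets of records, and one direct argument handles all the quotients that we need.

The overall plan is still that of \cite{MV}: use chains of countable and Magidor models at many levels, close them under meets, lift them into countable models, and read off the guessing models from a generic chain. That decorations are dispensable is remarked at the end of \cite{MV2}. The amalgamation of chains at a single level is adapted from Neeman \cite{Ne}. Obtaining the approximation property of a quotient from commuting restriction maps is an idea of Mitchell \cite{Mi}, developed in \cite{CKq}. Specializing after a strongly proper collapse, and viewing a quotient of the specializing iteration as another such iteration, is the method of Cox and Krueger \cite{CK}.

In \S2 we collect known facts, with proofs of all but the classical ones. The theorem is stated in \S3. In \S4 we introduce the records, which we call nodes, and study chains of nodes. The forcing is defined and analyzed in \S5, and \S6 completes the proof.

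\section{Preliminaries}

\subsection*{Approximation and strong properness}
Let $W\subseteq W'$ be transitive models of ZFC with the same ordinals and the same $\omega_1$. The pair $(W,W')$ has the \emph{$\omega_1$-approximation property} if a set of ordinals $x\in W'$ belongs to $W$ whenever $x\cap a\in W$ for all countable $a\in W$. A poset has this property if it forces that $(V,V[\dot G])$ has it. The following lemma is well known; see \cite{Un}.

\begin{lemma}\label{square}
If $\QQ\times\QQ$ is ccc, then $\QQ$ has the $\omega_1$-approximation property.
\end{lemma}
\begin{proof}
Suppose $p$ forces that $\dot x$ is a counterexample. By recursion on $i<\omega_1$, choose $p_i\leq p$ deciding $\dot x\cap\{\xi_j:j<i\}$, and then an ordinal $\xi_i$ and $p_i^0,p_i^1\leq p_i$ that decide ``$\xi_i\in\dot x$'' in opposite ways. For $j<i$, the condition $p_i$ is incompatible with $p_j^0$ or with $p_j^1$. So the pairs $(p_i^0,p_i^1)$ form an uncountable antichain.
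\end{proof}

Let $\PP\in N\prec H_\theta$. A condition $p$ is \emph{$(N,\PP)$-strongly generic} if for each $q\leq p$ there is $r\in\PP\cap N$ all of whose extensions in $N$ are compatible with $q$. Such a $p$ is $(N,\PP)$-generic, so it forces $N[\dot G]\cap V=N$.

\subsection*{Special trees}
Call a tree \emph{branchless} if it has no uncountable chain, and \emph{special} if it has a map into $\omega$ that is injective on chains. Let $\Sp(T)$ be the set of finite partial maps from $T$ to $\omega$ that are injective on chains, ordered by reverse inclusion. By \cite{BMR}, $\Sp(T)$ is ccc whenever $T$ is branchless. A \emph{specializing iteration} is a finite support iteration in which every iterand is forced to be $\Sp(T)$ for a branchless, possibly empty, tree $T$.

\begin{lemma}[Chodounsk\'y--Zapletal \cite{CZ}]\label{spec-approx}
Specializing iterations have the $\omega_1$-approximation property.
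\end{lemma}
\begin{proof}
Let $\QQ_\alpha$ be the $\alpha$-th stage. By Lemma~\ref{square}, it is enough to show by induction on $\alpha$ that all finite powers of $\QQ_\alpha$ are ccc. Limit stages follow from the usual preservation theorem for finite supports.

The poset $\QQ_{\alpha+1}^n$ is equivalent to $\QQ_\alpha^n$, adding generics $h_0,\dots,h_{n-1}$, followed by $\prod_{i<n}\Sp(T_i)$, where $T_i$ is a branchless tree of $V[h_i]$. Since $\QQ_\alpha^{2n-1}$ is ccc, Lemma~\ref{square} applies to $\QQ_\alpha^{n-1}$ in $V[h_i]$. On any countable set, a branch of length $\omega_1$ agrees with the set of predecessors of one of its elements. Hence $T_i$ is still branchless in $V[h_0,\dots,h_{n-1}]$. So is the disjoint union $T$ of the $T_i$, and $\prod_{i<n}\Sp(T_i)\cong\Sp(T)$ is ccc.
\end{proof}

\subsection*{Guessing models}
Let $M\prec H_\theta$ and $Z\in M$. A set $x\subseteq Z\cap M$ is \emph{approximated in $M$} if $x\cap a\in M$ for every countable $a\in M$. It is \emph{guessed in $M$} if $x=y\cap M$ for some $y\in M$. The model $M$ is \emph{$\omega_1$-guessing} if, for all $Z\in M$, every approximated subset of $Z\cap M$ is guessed. An $\omega_1$-guessing model of size $\omega_1$ is \emph{indestructible} if it is $\omega_1$-guessing in all outer models with the same $\omega_1$. Finally, $M$ is \emph{internally unbounded} if each countable subset of $M$ is included in a countable element of $M$.

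\begin{lemma}[Baumgartner \cite{Ba}, Cox--Krueger \cite{CK}]\label{seal}
Suppose all branchless trees of size $\omega_1$ are special. Then every internally unbounded $\omega_1$-guessing model $M\prec H_\theta$ of size $\omega_1$ is indestructible.
\end{lemma}
\begin{proof}
Write $M$ as the union of a $\subseteq$-increasing sequence $\langle a_i:i<\omega_1\rangle$ of countable elements of $M$, and fix $Z\in M$. Let $T$ be the tree of pairs $(i,y)$ with $y\in M$ and $y\subseteq Z\cap a_i$, where $(i,y)<(j,z)$ if $i<j$ and $y=z\cap a_i$. The map $x\mapsto\{(i,x\cap a_i):i<\omega_1\}$ is a bijection between the approximated subsets of $Z\cap M$ and the cofinal branches of $T$. This remains true in outer models with the same $\omega_1$, so it suffices to show that they contain no new cofinal branch.

As $M$ is guessing, we can list the cofinal branches without repetition as $\langle b_\xi:\xi<\eta\rangle$, with $\eta\leq\omega_1$. The sets $e_\xi=b_\xi\setminus\bigcup_{\zeta<\xi}b_\zeta$ are pairwise disjoint, and $e_\xi$ is a nonempty final segment of $b_\xi$. Form $T'$ by deleting from $T$ all but the least element of each $e_\xi$. Every $b_\xi\cap T'$ is countable, so $T'$ is branchless and hence special. A new cofinal branch $b$ would meet each $e_\xi$ in a countable set, and would contain $\min e_\xi$ whenever it meets $e_\xi$. Then $b\cap T'$ would be an uncountable chain in a special tree.
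\end{proof}

\subsection*{Magidor models}
We use an $H_\theta$ version of a notion from \cite{MV}. Let $\mu$ be inaccessible and let $\theta>\mu$ be regular. A model $N\prec H_\theta$ is \emph{$\mu$-Magidor} if $\mu\in N$, $N\cap\mu\in\mu$, and the transitive collapse of $N$ is $H_{\bar\theta}$ for a regular $\bar\theta<\mu$.

If $\mu$ is supercompact, these models are stationary in $\mathcal P_\mu(H_\theta)$ \cite{Ma}. Indeed, if $j$ witnesses that $\mu$ is $|H_\theta|$-supercompact, then in the target model $j[H_\theta]$ is a $j(\mu)$-Magidor model closed under $j(F)$, for each $F:H_\theta^{<\omega}\to H_\theta$.

\begin{lemma}\label{magidor}
Let $N\prec H_\theta$ be $\mu$-Magidor and let $\delta=N\cap\mu$.
\begin{enumerate}
\item $\delta$ is inaccessible. Elements of $N$ of size ${<}\mu$ are subsets of $N$, and subsets of $N$ of size ${<}\delta$ are elements of $N$.
\item If $Z\in N$ and $a\subseteq Z\cap N$, then $a=y\cap N$ for some $y\subseteq Z$ in $N$.
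\item If $\theta'>\mu$ is regular and $H_{\theta'}\in N$, then $N\cap H_{\theta'}$ is a $\mu$-Magidor submodel of $H_{\theta'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi:N\to H_{\bar\theta}$ be the collapse. Then $\delta=\pi(\mu)$ is inaccessible. Elements of $N$ of size ${<}\mu$ are subsets of $N$ because $N\cap\mu$ is transitive. If $a\subseteq N$ has size ${<}\delta$, or is included in some $Z\in N$, then $\pi[a]\in H_{\bar\theta}$, and $y=\pi^{-1}(\pi[a])$ satisfies $y\cap N=a$. In the first case $|y|<\delta$, so $y=a$. For (3), the collapse of $N\cap H_{\theta'}$ is $H_{\pi(\theta')}$.
\end{proof}

\section{The main theorem}

\begin{definition}[\cite{MV2}]
A model $M$ of size $\omega_2$ is \emph{indestructibly strongly $\omega_1$-guessing} if $M=\bigcup_{i<\omega_2}M_i$, where the $M_i$ are indestructible $\omega_1$-guessing models of size $\omega_1$, they increase under both $\in$ and $\subseteq$, and $M_j=\bigcup_{i<j}M_i$ whenever $\cof(j)=\omega_1$. The principle $\SGM$ says that, for all sufficiently large regular $\theta$, the models $M\prec H_\theta$ of this kind are stationary in $\mathcal P_{\omega_3}(H_\theta)$.
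\end{definition}

Stationarity means here that for each $F:H_\theta^{<\omega}\to H_\theta$ some such $M$ is closed under $F$ and satisfies $M\cap\omega_3\in\omega_3$.

\begin{theorem}[Mohammadpour--Veli\v{c}kovi\'c \cite{MV2}]\label{main}
If $\kappa<\lambda$ are supercompact, then some generic extension satisfies $\SGM$ and $2^{\aleph_0}=2^{\aleph_1}=2^{\aleph_2}=\aleph_3$.
\end{theorem}

From now on, $\kappa<\lambda$ are fixed supercompact cardinals. Note that $V_\lambda=H_\lambda$.

\section{Nodes and chains}

\subsection*{Nodes}

\begin{definition}
A \emph{large node} is a triple $X=(\delta_X,\nu_X,A_X)$ of one of the following forms:
\begin{enumerate}
\item $(N\cap\kappa,\,|N|,\,N\cap V_\beta)$, where $N\prec V_\lambda$ is $\kappa$-Magidor and $\beta\leq\lambda$;
\item $(\omega_1,\omega_1,A)$, where $A\subseteq V_\lambda$ has at most one element.
\end{enumerate}
Nodes of the second form are called \emph{auxiliary}.
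\end{definition}

Auxiliary nodes serve only to name elements of $V_\lambda$. In both cases $\delta_X$ is regular and uncountable, and $\delta_X,|A_X|\leq\nu_X<\kappa$.

Regard the large nodes as atoms, and close this collection under the formation of countable sets. The resulting objects are the \emph{prenodes}. We define recursively the \emph{weight}, the \emph{support}, and the \emph{projection} to $\beta\leq\lambda$ of a prenode. For a large node $X$ and a countable set $M$ of prenodes, let
\begin{align*}
w(X)&=\nu_X, & w(M)&=\sup\{w(x)+1:x\in M\},\\
\supp(X)&=A_X, & \supp(M)&=\textstyle\bigcup\{\supp(x):x\in M\},\\
X\rest\beta&=(\delta_X,\nu_X,A_X\cap V_\beta), & M\rest\beta&=\{x\rest\beta:x\in M\}.
\end{align*}
Prenodes belong to $V_\lambda$, their weights are below $\kappa$, and their supports have size ${<}\kappa$. The following facts are immediate by induction. Projection preserves weight, $\supp(x\rest\beta)=\supp(x)\cap V_\beta$, and $(x\rest\gamma)\rest\beta=x\rest\min(\beta,\gamma)$. If $\supp(x)\subseteq V_\beta$, then $x\rest\beta=x$.

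For $X$ and $M$ as above, define
\begin{gather*}
x\tl M\iff x\in M,\qquad x\tl X\iff w(x)<\delta_X\text{ and }\supp(x)\subseteq A_X,\\
M\wedge X=\{x\in M:x\tl X\}.
\end{gather*}
We use the \emph{meet} $M\wedge X$ only when $X\in M$. Finally, let $x|y=x\rest\gamma$, where $\gamma\leq\lambda$ is largest such that $\supp(x)\cap V_\gamma\subseteq\supp(y)$. Then
\begin{equation}\label{cut}
(x|y)\rest\beta=(x\rest\beta)\,|\,(y\rest\beta),
\end{equation}
since both sides equal $x\rest\min(\beta,\gamma)$.

\begin{definition}\label{small}
By recursion on weight, a \emph{small node} is a countable set $M$ of large and small nodes such that:
\begin{enumerate}
\item if $x,y\in M$, then $x|y\in M$;
\item if $K\in M$ is small, then $K\subseteq M$, and $K\wedge X\in M$ for each large $X\in K$.
\end{enumerate}
A \emph{node} is a large or a small node.
\end{definition}

If $x\tl y$, then $w(x)<w(y)$, $\supp(x)\subseteq\supp(y)$, and $x\rest\beta\tl y\rest\beta$. For nodes we also have
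\begin{equation}\label{trans}
x\tl y\tl z\ \text{ implies }\ x\tl z,\quad\text{provided that $z$ is large or $y$ is small.}
\end{equation}
In particular,
\begin{equation}\label{twomeets}
(M\wedge X)\wedge Y=M\wedge Y\quad\text{for every large }Y\in M\wedge X.
\end{equation}

\begin{lemma}\label{meet}
Let $M$ be a small node and let $X\in M$ be large. Then $M\wedge X$ is a small node, $M\wedge X\tl X$, and
\[
(M\wedge X)\rest\beta=(M\rest\beta)\wedge(X\rest\beta).
\]
Moreover, every projection of a node is a node.
\end{lemma}
\begin{proof}
The operations in Definition~\ref{small} increase neither weight nor support, so $M\wedge X$ is a small node. Its weight is below $\delta_X$ because $\cof(\delta_X)>\omega$, so $M\wedge X\tl X$. In the displayed equation, the inclusion $\subseteq$ is clear. Conversely, suppose $x\in M$ and $x\rest\beta\tl X\rest\beta$. Then $x|X\in M\wedge X$ and $(x|X)\rest\beta=x\rest\beta$. The last assertion follows by induction on weight: \eqref{cut} gives clause (1) of Definition~\ref{small}, and the displayed equation gives clause (2).
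\end{proof}

The \emph{height} of $x$ is the least $\beta$ with $\supp(x)\subseteq V_\beta$. We say that $x$ is \emph{active at $\beta$} if $x\rest\beta$ has height $\beta$. We use the following observations freely.
\begin{itemize}
\item The set of ordinals at which $x$ is active is closed.
\item $x\rest\gamma$ is active at $\beta$ if and only if $\beta\leq\gamma$ and $x$ is active at $\beta$.
\item If $x$ is active at $\beta$ and $x\rest\beta\tl y\rest\beta$, then $y$ is active at $\beta$.
\end{itemize}

\subsection*{Chains}
Fix $\beta<\lambda$. In this subsection $c,d,e$ are finite sets of nodes of height $\beta$. Let $c^\wedge$ be $c$ together with all meets $M\wedge X$ \emph{of height $\beta$}, where $M\in c$ is small and $X\in c\cap M$ is large. By \eqref{twomeets}, $(c^\wedge)^\wedge=c^\wedge$.

\begin{definition}
The set $c$ is a \emph{path} if it can be listed as $x_0\tl\dots\tl x_{n-1}$, where $n=0$ is allowed. It is a \emph{$\beta$-chain}, or simply a \emph{chain}, if in addition $c^\wedge=c$.
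\end{definition}

We write $x<y$ for $w(x)<w(y)$. The words ``before'', ``last'' and ``between'', and the notation $c_{<x}$ and $c_{\geq x}$, refer to this order. Initial segments of chains are chains.

\begin{lemma}\label{path}
Let $c$ be a path.
\begin{enumerate}
\item Let $x<y$ be in $c$. If $y$ is large, or if no large node of $c$ is strictly between $x$ and $y$, then $x\tl y$.
\item Suppose that, whenever $M\in c$ is small and $X$ is the last large node of $c$ before $M$, the meet $M\wedge X$ is in $c$ or has height ${<}\beta$. Then $c$ is a chain.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{trans}. For (2), we show by induction on $w(M)$ that $M\wedge Y\in c$ whenever $M\in c$, $Y\in c\cap M$, and this meet has height $\beta$. Let $X$ be the last large node before $M$. We may assume $Y<X$. Then $Y\in M\wedge X$, so $M\wedge X$ has height $\beta$ and belongs to $c$. Apply the inductive hypothesis to $M\wedge X$ and use \eqref{twomeets}.
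\end{proof}

The next two lemmas adapt Neeman's analysis of residues \cite{Ne}.

\begin{lemma}\label{chain-large}
Let $c$ and $d$ be chains, and let $X\in c$ be large. If $c_{<X}\subseteq d$ and $x\tl X$ for all $x\in d$, then $c\cup d$ is a chain.
\end{lemma}
\begin{proof}
It consists of $d$ followed by $c_{\geq X}$. Apply Lemma~\ref{path}(2).
\end{proof}

\begin{lemma}\label{chain-small}
Let $c$ be a chain and let $M\in c$ be small.
\begin{enumerate}
\item $c\cap M$ is a chain.
\item If $d$ is a chain and $c\cap M\subseteq d\subseteq M$, then $(c\cup d)^\wedge$ is a chain.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x<y$ be consecutive in $c\cap M$. If $y$ is large, then $x\tl y$. If $y$ is small, its immediate predecessor in $c$ lies in $y\subseteq M$, and so is $x$. Thus $c\cap M$ is a path. It is closed under meets of height $\beta$ by Definition~\ref{small}(2).

(2) We argue by induction on the number of large nodes in $d$. Let $Y$ be the last large node of $c$ before $M$, and let $J=\{x\in c_{\geq Y}:x<M\}$. If there is no such $Y$, let $J=c_{<M}$. By Lemma~\ref{path}(1), $J\subseteq c\cap M\subseteq d$. If $d$ has no large node, then $Y$ does not exist. In that case $c\cup d$ is $d$ followed by $c_{\geq M}$, which is a chain by Lemma~\ref{path}(2).

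Otherwise, let $X$ be the last large node of $d$. If $Y$ exists, then $Y=X$ or $Y<X$. Let $M=K_0\in\dots\in K_m$ be the maximal block of consecutive small nodes of $c$ that starts at $M$. Each $K_i$ includes $M$, and so contains $X$. Put
\[
c'=c_{<X}\cup\{K_i\wedge X: i\leq m\text{ and }K_i\wedge X\text{ has height }\beta\}.
\]

We claim that $c'$ is a chain of nodes $\tl X$. If $X=Y$, then $c'=c_{<X}$ and this is clear. If not, the last node of $c_{<X}$, if there is one, lies in $J\subseteq d$ and therefore in $K_0\wedge X$. By Definition~\ref{small}(2), $K_i\wedge X\in K_{i+1}\wedge X$ for $i<m$. So the meets of height $\beta$ form a final segment of this sequence, and $c'$ is a path of nodes $\tl X$. The last large node of $c'$, if any, is $Y$. The meet $(K_i\wedge X)\wedge Y=K_i\wedge Y$ is in $c_{<X}$ if it has height $\beta$. The claim follows by Lemma~\ref{path}(2).

Next, $u'=(c'\cup d_{<X})^\wedge$ is a chain. To see this, let $M'=M\wedge X$ and note that $d_{<X}\subseteq M'$. If $M'$ has height ${<}\beta$, then $d_{<X}$ is empty and $u'=c'$. Otherwise $M'\in c'$. No $K_i\wedge X$ belongs to $M'$, since each includes $M'$. Hence $c'\cap M'\subseteq c_{<X}\cap M\subseteq d_{<X}$, and the inductive hypothesis applies to $c'$, $M'$ and $d_{<X}$.

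All nodes of $u'$ are $\tl X$, and $d\subseteq M$. So $u=u'\cup d_{\geq X}\cup c_{\geq M}$ is a path. It satisfies the hypothesis of Lemma~\ref{path}(2): for the nodes $K_i$ this holds by the definition of $c'$, and for the other small nodes it holds because $u'$, $d$ and $c$ are chains. Finally, $J\subseteq d$ gives $c\cup d\subseteq u\subseteq(c\cup d)^\wedge$. Therefore $(c\cup d)^\wedge=u$.
\end{proof}

\begin{lemma}\label{chain-three}
Let $c,M,d$ be as in Lemma~\ref{chain-small}(2), and let $X\in c\cap M$ be large. Suppose $e$ is a chain of nodes $\tl X$ that includes $c_{<X}\cup d_{<X}$. Then $(c\cup d\cup e)^\wedge$ is a chain.
\end{lemma}
\begin{proof}
By Lemma~\ref{chain-large}, $c_1=c\cup e$ is a chain. By Lemma~\ref{chain-small}(1), so is $(c_1\cap M)_{<X}=e\cap M$, and it includes $d_{<X}$. By Lemma~\ref{chain-large} again, $d_1=d\cup(e\cap M)$ is a chain. Since $c_1\cap M\subseteq d_1\subseteq M$, we can apply Lemma~\ref{chain-small}(2) to $c_1$ and $d_1$.
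\end{proof}

\section{Nodes as side conditions}

A \emph{level} is an ordinal below $\lambda$ that is a successor or has cofinality $\omega$. For a set $p$ of nodes and a level $\beta$, let
\[
p^\beta=\{x\rest\beta: x\in p\text{ is active at }\beta\}.
\]

\begin{definition}
The forcing $\PP$ consists of the finite sets $p$ of nodes such that $p^\beta$ is a $\beta$-chain for every level $\beta$. We let $q\leq p$ if $p^\beta\subseteq q^\beta$ for every level $\beta$.
\end{definition}

This is a preorder. Every singleton is a condition, and $p\leq\{x\rest\alpha\}$ for all $x\in p$ and $\alpha\leq\lambda$. If $q\leq\{x\}$, then $q\cup\{x\}$ is a condition equivalent to $q$, so we may assume that $x\in q$.

Call a finite set $p$ of nodes a \emph{precondition} if $(p^\beta)^\wedge$ is a chain for every level $\beta$. The next lemma lets us carry out the operations of \S4 at all levels simultaneously.

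\begin{lemma}\label{lift}
Let $p$ be a precondition and let $x,M\in p$, with $M$ small. Let $\Gamma(x,M)$ be the set of levels $\beta$ such that $x$ is active at $\beta$ and $x\rest\beta\in M\rest\beta$. Suppose this set is nonempty, and let $\gamma$ be its supremum. Then there is $x^*\in M$ such that
\begin{enumerate}
\item $x^*\rest\beta=x\rest\beta$ for all $\beta\in\Gamma(x,M)$;
\item $\Gamma(x,M)$ is the set of levels at which $x^*\rest\gamma$ is active.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Gamma=\Gamma(x,M)$ is an initial segment of the set of levels at which $x$ is active. If $\cof(\gamma)>\omega$, then, since $M$ is countable, a single $x^*\in M$ satisfies $x^*\rest\beta=x\rest\beta$ for cofinally many $\beta\in\Gamma$. This gives (1).

Otherwise $\gamma$ is a level, and both $x$ and $M$ are active at $\gamma$. In the chain $c=(p^\gamma)^\wedge$, take the first small node $K$ such that $K\subseteq M\rest\gamma$ and $x\rest\beta\in K\rest\beta$ for all $\beta\in\Gamma$. There is one, since $M\rest\gamma$ qualifies. Note that $x\rest\gamma<K$.

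Suppose $x\rest\gamma\notin K$. By Lemma~\ref{path}(1), $c$ has a large node strictly between $x\rest\gamma$ and $K$, and the last such node $X$ satisfies $x\rest\gamma\tl X\in K$. By Lemma~\ref{meet}, $x\rest\beta\in(K\wedge X)\rest\beta$ for all $\beta\in\Gamma$. Hence $K\wedge X$ is active at every $\beta\in\Gamma$, so it has height $\gamma$ and belongs to $c$. This contradicts the choice of $K$. Thus $x\rest\gamma\in K\subseteq M\rest\gamma$. So $\gamma\in\Gamma$, and (1) follows.

By (1), $x$ and $x^*$ are active at the same ordinals $\leq\gamma$. We have seen that $\gamma\in\Gamma$ if $\gamma$ is a level, so (2) holds.
\end{proof}

\begin{lemma}\label{close}
Every precondition is a subset of a condition.
\end{lemma}
\begin{proof}
Let $p$ be a precondition. For each large $X\in p$ and small $M\in p$ with $\Gamma(X,M)\neq\varnothing$, take $X^*$ and $\gamma$ from Lemma~\ref{lift}, and add the node $(M\wedge X^*)\rest\gamma$ to $p$. If this node is active at a level $\beta$, then so is $X^*\rest\gamma$, and hence $\beta\in\Gamma(X,M)$. For $\beta\in\Gamma(X,M)$, its projection to $\beta$ is $(M\rest\beta)\wedge(X\rest\beta)$. So the resulting set $q$ satisfies $q^\beta=(p^\beta)^\wedge$ at every level.
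\end{proof}

\subsection*{Restriction to a large node}
For a large node $X$, let $\PP_X$ be the set of conditions all of whose nodes are $\tl X$. If $X\in q\in\PP$, let
\[
q\rest X=\{x|X : x\in q,\ w(x)<\delta_X\}.
\]

\begin{proposition}\label{large}
Let $X\in q\in\PP$ be large, and let $s\in\PP_X$.
\begin{enumerate}
\item $q\rest X\in\PP_X$. Moreover, $q\leq s$ if and only if $q\rest X\leq s$.
\item If $s\leq q\rest X$, then $q\cup s$ is a condition.
\end{enumerate}
\end{proposition}
\begin{proof}
By the definition of $x|X$, we have $(q\rest X)^\beta=\{y\in q^\beta:y\tl X\rest\beta\}$. If $X$ is active at $\beta$, this is the initial segment of $q^\beta$ before $X\rest\beta$, and all nodes of $s^\beta$ are $\tl X\rest\beta$. Otherwise both $(q\rest X)^\beta$ and $s^\beta$ are empty. This gives (1), and (2) follows by Lemma~\ref{chain-large}.
\end{proof}

Thus $q\mapsto q\rest X$ is a projection, in the forcing sense, from $\{q\in\PP:X\in q\}$ to $\PP_X$. If $G\subseteq\PP$ is $V$-generic and $\{X\}\in G$, it follows that $G_X=G\cap\PP_X$ is $V$-generic for $\PP_X$. Furthermore, $V[G]$ is obtained from $V[G_X]$ by adding the generic filter $G\cap\RR_X$ on the quotient
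\[
\RR_X=\{q\in\PP: X\in q\text{ and }q\rest X\in G_X\}.
\]

Let $\theta>\lambda$ be regular, and let $N\prec H_\theta$ be $\kappa$-Magidor with $\lambda\in N$. A large node $X$ \emph{represents} $N$ if $\delta_X=N\cap\kappa$ and $A_X=N\cap V_\lambda$. Such a node exists by Lemma~\ref{magidor}(3).

\begin{lemma}\label{represent}
If $X$ represents $N$, then $\PP\cap N=\PP_X$. Consequently, $\{X\}$ is $(N,\PP)$-strongly generic and is compatible with every condition in $N$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{magidor}(1). If a node $x$ is in $N$, then $w(x)\in N\cap\kappa$ and $\supp(x)\subseteq N$, so $x\tl X$. Conversely, let $x\tl X$. If $x$ is large, then $A_x\subseteq N$ and $\delta_x,|A_x|\leq\nu_x<\delta_X$, so $x\in N$. If $x$ is small, then by induction on weight it is a countable subset of $N$, so again $x\in N$. The second assertion follows from Proposition~\ref{large}, noting that $\{X\}\rest X=\varnothing$.
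\end{proof}

\subsection*{Restriction to a countable model}
Let $\chi$ be a large regular cardinal. We write $M^*$ for a countable elementary submodel of $H_\chi$ containing $\kappa$ and $\lambda$, and $M$ for the set of nodes in $M^*$. By elementarity, $M$ is a small node. Given $q\in\PP$ with $M\in q$, call $r\in\PP\cap M^*$ a \emph{residue} of $q$ if
\[
q^\beta\cap(M\rest\beta)\subseteq r^\beta\quad\text{for every level }\beta.
\]
An extension in $M^*$ of a residue is again a residue.

\begin{proposition}\label{residue}
Let $M\in q\in\PP$.
\begin{enumerate}
\item $q$ has a residue.
\item Every residue $r$ of $q$ is compatible with $q$.
\item If moreover $X\in q\cap r$ is large and $s\in\PP_X$ extends $q\rest X$ and $r\rest X$, then $q$, $r$ and $s$ have a common extension.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For each $x\in q$ with $\Gamma(x,M)\neq\varnothing$, take $x^*$ and $\gamma_x$ from Lemma~\ref{lift}. Let $\gamma_x^*\leq\lambda$ be the least ordinal of $M^*$ that is at least $\gamma_x$. Let $r_0$ be the set of the nodes $x^*\rest\gamma_x$, and let $r$ be the set of the nodes $x^*\rest\gamma^*_x$. Then $r\in M^*$, and for every level $\beta$,
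\[
q^\beta\cap(M\rest\beta)=r_0^\beta\subseteq r^\beta.
\]
The left-hand side is a chain: use Lemma~\ref{chain-small}(1) if $M$ is active at $\beta$, and note that it is empty otherwise.

Suppose the level $\beta$ belongs to $M^*$. Since $\beta$ is a successor or has cofinality $\omega$, the set $M^*\cap\beta$ is cofinal in $\beta$. So $\gamma_x<\beta$ implies $\gamma_x^*<\beta$, and therefore $r^\beta=r_0^\beta$. Thus $r^\beta$ is a chain for every level $\beta\in M^*$. By elementarity, $r\in\PP$.

(2) As $r\subseteq M$, we have $r^\beta\subseteq M\rest\beta$. If $M$ is active at $\beta$, then $(q^\beta\cup r^\beta)^\wedge$ is a chain by Lemma~\ref{chain-small}(2). If not, $r^\beta$ is empty. So $q\cup r$ is a precondition, and Lemma~\ref{close} applies.

(3) If $X$ is active at $\beta$, then so is $M$, and $(q^\beta\cup r^\beta\cup s^\beta)^\wedge$ is a chain by Lemma~\ref{chain-three}. If not, $s^\beta$ is empty and we are in the situation of (2). So $q\cup r\cup s$ is a precondition.
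\end{proof}

It follows that $\{M\}$ is $(M^*,\PP)$-strongly generic. Every condition in $M^*$ is a residue of $\{M\}$, and so is compatible with $\{M\}$. Hence $\PP$ is proper, and for every generic $G$:
\begin{equation}\label{many}
\text{each element of $H_\chi^V$ belongs to some $M^*$ with $\{M\}\in G$.}
\end{equation}

\subsection*{The generic chains}

\begin{proposition}\label{cardinals}
The forcing $\PP$ preserves $\omega_1$ and the regularity of $\kappa$, and is $\lambda$-cc.
\end{proposition}
\begin{proof}
Properness preserves $\omega_1$. Given a condition $p$ and a name for a function from some $\mu<\kappa$ to $\kappa$, take $N$ as in Lemma~\ref{represent} containing these objects. A common extension of $p$ and $\{X\}$ forces the range of the function into $N\cap\kappa$.

Now let $\langle p_\alpha:\alpha<\lambda\rangle$ be conditions. If $\cof(\alpha)=\kappa$, then $\{x\rest\alpha:x\in p_\alpha\}$ consists of nodes of height ${<}\alpha$. For each $\gamma<\lambda$ there are fewer than $\lambda$ nodes of height $\leq\gamma$. By Fodor's lemma, this set is therefore the same for stationarily many $\alpha$. Choose two of them, $\alpha<\alpha'$, such that all nodes of $p_\alpha$ have height $\leq\alpha'$. For $\beta\leq\alpha$ we have $p_\alpha^\beta=p_{\alpha'}^\beta$. For $\alpha<\beta\leq\alpha'$ the set $p_{\alpha'}^\beta$ is empty, and for $\beta>\alpha'$ the set $p_\alpha^\beta$ is empty. So $p_\alpha\cup p_{\alpha'}$ is a condition.
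\end{proof}

Fix a $V$-generic filter $G\subseteq\PP$, and let $G^\beta=\bigcup_{p\in G}p^\beta$. The symbols $V_\beta$ and $H_\theta$ continue to refer to the ground model.

\begin{proposition}\label{generic-chain}
Let $\beta\in(\kappa,\lambda)$ be a successor ordinal. The non-auxiliary large nodes of $G^\beta$ form a $\tl$-increasing sequence $\langle X_i:i<\kappa\rangle$. In $V[G]$, their supports $A_i$ satisfy:
\begin{enumerate}
\item $\bigcup_{i<\kappa}A_i=V_\beta$;
\item $|A_i|\leq\omega_1$ for all $i$;
\item $A_j=\bigcup_{i<j}A_i$ whenever $\cof(j)>\omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every finite subset of $G^\beta$ lies in a chain $p^\beta$ with $p\in G$. Given $p\in\PP$, $a\in V_\beta$ and $\rho<\kappa$, take $N$ as in Lemma~\ref{represent} containing $p,a,\rho,\beta$. A node $X$ representing $N$ is active at $\beta$, has weight above $\rho$, and has $a$ in its support. Also, $\{X\}$ is compatible with $p$. By density and the regularity of $\kappa$, we obtain the first assertion and (1). Note that all large nodes of $G^\beta$ after $X_0$ are non-auxiliary.

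For $a\in V_\beta$, let $o_a$ be the auxiliary node $(\omega_1,\omega_1,\{a\})$. We claim that
\begin{equation}\label{cover}
\text{if $i<j$ and $a\in A_j$, then $X_i,o_a\in K\tl X_j$ for some small $K\in G^\beta$.}
\end{equation}
Indeed, by \eqref{many} there is $M$ containing $X_i$, $X_j$ and $o_a$, with $\{M\}\in G$. These three nodes belong to $M\rest\beta\in G^\beta$. The meet $K=(M\rest\beta)\wedge X_j$ contains $X_i$ and $o_a$. In particular it has height $\beta$, so $K\in G^\beta$.

By Lemma~\ref{path}(1), the small nodes of $G^\beta$ between $X_i$ and $X_{i+1}$ are linearly ordered by inclusion. As they are countable, their union has size at most $\omega_1$. By \eqref{cover} it contains $o_a$ for all $a\in A_{i+1}$. This proves (2).

For (3), let $a\in A_j$, and take a small $K\in G^\beta$ with $o_a\in K\tl X_j$. Since $K$ is countable, there is $i<j$ such that $K$ contains no $X_k$ with $i\leq k<j$. Consider a chain $p^\beta$, with $p\in G$, that contains $X_i$ and $K$. If $X_i<K$, then its last large node before $K$ is such an $X_k$ and belongs to $K$, which is impossible. Hence $K<X_i$. So $K\tl X_i$ and $a\in A_i$.
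\end{proof}

\begin{corollary}\label{alephs}
In $V[G]$ we have $\kappa=\omega_2$, $\lambda=\omega_3$ and $\lambda^{<\lambda}=\lambda$.
\end{corollary}
\begin{proof}
An increasing union of sets of size $\leq\omega_1$ has size $\leq\omega_2$. So $|\beta|\leq\omega_2$ in $V[G]$ for all $\beta<\lambda$. Now use Proposition~\ref{cardinals} and $|\PP|=\lambda$.
\end{proof}

\subsection*{Quotients by large nodes}

\begin{lemma}\label{key}
Let $X$ be a large node with $\{X\}\in G$. Suppose that $\QQ\in V[G_X]$ is ccc in $V[G]$, and that $h\subseteq\QQ$ is $V[G]$-generic. Then $(V[G_X][h],V[G][h])$ has the $\omega_1$-approximation property.
\end{lemma}
\begin{proof}
Let $W=V[G_X][h]$. By the product lemma, $G\cap\RR_X$ is $W$-generic for $\RR_X$, and the resulting extension is $V[G][h]$. Let $x\in V[G][h]$ be a subset of an ordinal $\mu$, with $x\cap a\in W$ for all countable $a\in W$. Take an $\RR_X$-name $\dot x\in W$ for $x$, and define in $W$
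\[
F=\{(t,\xi)\in\RR_X\times\mu: t\Vdash\xi\in\dot x\}.
\]
By \eqref{many}, choose $M^*$ with $\{M\}\in G$ that contains a $\PP$-name $\dot\QQ$ for $\QQ$ and $\PP*\dot\QQ$-names for $x$ and $F$. Then $x,F\in M^*[G][h]\prec H_\chi[G][h]$. Since $\{M\}$ is $(M^*,\PP)$-generic and $\QQ$ is ccc, $M^*[G][h]\cap V=M^*$.

The set $y=x\cap M^*$ is in $W$. Choose $q\in G\cap\RR_X$, with $M\in q$, that forces $\dot x\cap M^*=\check y$ over $W$. A residue of an extension of $q$ is a residue of $q$. So, by Proposition~\ref{residue}, the residues of $q$ are predense below $q$ in $\PP$. Fix one, $r$, that belongs to $G$. We claim that
\[
x=\{\xi:(t,\xi)\in F\text{ for some }t\leq r\},
\]
which shows that $x\in W$.

The inclusion $\subseteq$ holds because $r\in G$. For the converse, by elementarity it suffices to consider $(t,\xi)\in F\cap M^*$ with $t\leq r$. Then $t$ is a residue of $q$ and $X\in q\cap t$. By Propositions~\ref{residue}(3) and \ref{large}(1), the set
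\[
\{u\rest X: X\in u\in\PP,\ u\leq q,\ u\leq t\}\in V
\]
is dense in $\PP_X$ below each common extension of $q\rest X$ and $t\rest X$. Both of these conditions are in $G_X$, so the set meets $G_X$. Thus $q$ and $t$ have a common extension in $\RR_X$. It forces $\xi\in\dot x\cap M^*=\check y$, and hence $\xi\in x$.
\end{proof}

\subsection*{The iteration}
Work in $V[G]$. We define a specializing iteration $\langle\Sp_\alpha:\alpha\leq\lambda\rangle$ in a concrete form. Given $\Sp_\alpha$, choose a name $\dot T_\alpha$ for a branchless tree with underlying set $\omega_1$. For $\xi<\eta<\omega_1$, let $D_{\alpha,\xi,\eta}\subseteq\Sp_\alpha$ be a maximal antichain among the conditions forcing that $\xi$ and $\eta$ are incomparable in $\dot T_\alpha$. For $\gamma\leq\lambda$, let $\Sp_\gamma$ consist of the finite partial functions $s$ from $\gamma\times\omega_1$ to $\omega$ such that
\[
\text{if $\xi<\eta$ and $s(\alpha,\xi)=s(\alpha,\eta)$, then $s$ includes a member of $D_{\alpha,\xi,\eta}$.}
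\]
The order is reverse inclusion. Then $\Sp_{\alpha+1}$ is dense in $\Sp_\alpha*\Sp(\dot T_\alpha)$, and unions are taken at limits. So $\Sp=\Sp_\lambda$ is ccc, and each $D_{\alpha,\xi,\eta}$ is countable.

Since $\lambda^{<\lambda}=\lambda$, the usual bookkeeping lets us choose the $\dot T_\alpha$ so that $\Sp$ forces all branchless trees of size $\omega_1$ to be special. Let $h\subseteq\Sp$ be $V[G]$-generic. Counting names gives $2^{\aleph_2}\leq\lambda$ in $V[G][h]$. By density, the reals $n\mapsto(\bigcup h)(\alpha,n)$, for $\alpha<\lambda$, are distinct. Hence
\begin{equation}\label{arith}
V[G][h]\models 2^{\aleph_0}=2^{\aleph_1}=2^{\aleph_2}=\aleph_3.
\end{equation}

For $I\subseteq\lambda$ in $V[G]$, let $\Sp_I$ be the set of $s\in\Sp$ with domain included in $I\times\omega_1$, and let $h_I=h\cap\Sp_I$. Call $I$ \emph{complete} if $D_{\alpha,\xi,\eta}\subseteq\Sp_I$ whenever $\alpha\in I$. Ordinals are complete, and so are unions of complete sets. Suppose $I\subseteq J$ are complete and $s\in\Sp_J$. Then $s\rest(I\times\omega_1)\in\Sp_I$, and $s\cup t\in\Sp_J$ for every $t\in\Sp_I$ extending this restriction. So $\Sp_I$ is a complete suborder of $\Sp_J$.

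\begin{lemma}[cf.\ Cox--Krueger \cite{CK}]\label{tail}
If $I$ is complete, then the pair $(V[G][h_I],V[G][h])$ has the $\omega_1$-approximation property.
\end{lemma}
\begin{proof}
The posets $\Sp_{I\cup\alpha}$, for $\alpha\leq\lambda$, form a continuous chain of complete suborders leading from $\Sp_I$ to $\Sp$. The step at $\alpha$ is trivial if $\alpha\in I$. Otherwise $\Sp_{I\cup(\alpha+1)}$ is dense in $\Sp_{I\cup\alpha}*\Sp(\dot T_\alpha)$. Moreover, $\Sp_{I\cup\alpha}$ forces that $\dot T_\alpha$ is branchless, because this tree becomes special in the further extension by $\Sp$, where $\omega_1$ is preserved. So, in $V[G][h_I]$, the quotient $\Sp/h_I$ is equivalent to a specializing iteration. Apply Lemma~\ref{spec-approx}.
\end{proof}

\section{The proof of Theorem \ref{main}}

In view of \eqref{arith}, it remains to verify $\SGM$ in $V[G][h]$. Fix a regular $\theta>\lambda$. The system of antichains $D_{\alpha,\xi,\eta}$ determines $\Sp$ and is coded by a subset of $V_\lambda$. Let $\dot D\in H_\theta$ be a $\PP$-name for it. The structure $H_\theta[G][h]$ is the $H_\theta$ of $V[G][h]$. If $N\prec H_\theta$ contains $\kappa$, $\lambda$ and $\dot D$, we write $N^+$ for $N[G][h]$, so that $N^+\prec H_\theta[G][h]$.

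\begin{lemma}\label{guess}
Let $N\prec H_\theta$ be a $\kappa$-Magidor model containing $\lambda$ and $\dot D$. Suppose that $N$ is represented by a node $X$ with $\{X\}\in G$. Then $N^+\cap V=N$, and in $V[G][h]$ the model $N^+$ is an indestructible $\omega_1$-guessing model of size $\omega_1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{represent}, $G_X=G\cap N$ and $N[G]\cap V=N$. As $\Sp$ is ccc, $N^+\cap V=N$. Since $\omega_1\subseteq N$ and $|N|<\kappa$, the model $N^+$ has size $\omega_1$.

Let $I=N\cap\lambda$. For $\alpha\in I$, each $D_{\alpha,\xi,\eta}$ is a countable element of $N[G]$, and hence a subset of $N$. So $I$ is complete. We have $\Sp_I=\Sp\cap N$ and $h_I=h\cap N$. For $s\in N$, the statement ``$s\in\dot\Sp$'' is decided by a condition in $G\cap N$, so $\Sp_I\in V[G_X]$. Put $W=V[G_X][h_I]$. By Lemmas~\ref{key} and \ref{tail}, both steps in
\begin{equation}\label{steps}
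W\subseteq V[G][h_I]\subseteq V[G][h]
\end{equation}
have the $\omega_1$-approximation property.

We claim that, for every ordinal $\mu\in N$,
\begin{equation}\label{trace}
\{y\cap N: y\in N^+,\ y\subseteq\mu\}=\{x\in W:x\subseteq\mu\cap N\}.
\end{equation}
Let $Z\in N$ be the set of triples $(\xi,p,s)$, where $\xi<\mu$, $p\in\PP$, and $s$ is a finite partial function from $\lambda\times\omega_1$ to $\omega$. For $\sigma\subseteq Z$ in $V$, put
\[
\val(\sigma)=\{\xi:(\xi,p,s)\in\sigma\text{ for some }p\in G\text{ and }s\in h\}.
\]
By the forcing theorem, the subsets of $\mu$ in $N^+$ are the sets $\val(\sigma)$ with $\sigma\in N$. Likewise, the subsets of $\mu\cap N$ in $W$ are the sets $\val(\sigma)$ with $\sigma\subseteq Z\cap N$. If $\sigma\in N$, then $\val(\sigma)\cap N=\val(\sigma\cap N)$, by the elementarity of $N^+$ and because $N^+\cap V=N$. Now \eqref{trace} follows from Lemma~\ref{magidor}(2).

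Since $\PP*\dot\Sp$ is proper, every countable subset of $V$ in $V[G][h]$ is covered by a countable set $a\in V$. For such an $a$ we have $a\cap N\in N$, by Lemma~\ref{magidor}(1). Applied to countable sets of names, this shows that $N^+$ is internally unbounded.

To see that $N^+$ is guessing, it is enough, using a bijection in $N^+$, to consider a set $x\subseteq\mu\cap N$ that is approximated in $N^+$, where $\mu\in N$ is an ordinal. For countable $a\in V$, the set $x\cap a=x\cap(a\cap N)$ is in $N^+$, and therefore in $W$ by \eqref{trace}. By the covering property just noted and the two steps of \eqref{steps}, we get first $x\in V[G][h_I]$ and then $x\in W$. By \eqref{trace}, $x$ is guessed in $N^+$. Finally, $N^+$ is indestructible by Lemma~\ref{seal}.
\end{proof}

\begin{lemma}\label{strong}
Let $B\prec H_\theta$ be a $\lambda$-Magidor model containing $\kappa$ and $\dot D$. Then $B^+\cap V=B$, and $B^+$ is indestructibly strongly $\omega_1$-guessing in $V[G][h]$.
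\end{lemma}
\begin{proof}
Let $\pi:B\to H_{\bar\theta}$ be the collapse, and let $\alpha=B\cap\lambda=\pi(\lambda)$. Then $B\cap V_\lambda=V_\alpha$, and $\pi$ is the identity on this set. Choose a successor ordinal $\beta<\lambda$ with $H_{\bar\theta}\in V_\beta$, and let $X_i$ and $A_i$ be as in Proposition~\ref{generic-chain}. After discarding an initial segment, we may assume that $H_{\bar\theta}$, $\alpha$ and $\pi(\dot D)$ belong to $A_0$. Put
\[
N_i=\pi^{-1}[A_i\cap H_{\bar\theta}].
\]

The set $A_i$ is the intersection of $V_\beta$ with a $\kappa$-Magidor submodel of $V_\lambda$. By Lemma~\ref{magidor}(3), $A_i\cap H_{\bar\theta}$ is a $\kappa$-Magidor submodel of $H_{\bar\theta}$. So, in $V$, the set $N_i$ is a $\kappa$-Magidor submodel of $H_\theta$ containing $\lambda$ and $\dot D$. We have $N_i\cap\kappa=\delta_{X_i}$ and $N_i\cap V_\lambda=A_i\cap V_\alpha$. Thus $X_i\rest\alpha$ represents $N_i$. This node is a projection of a node that occurs in a condition of $G$, so $\{X_i\rest\alpha\}\in G$. Hence Lemma~\ref{guess} applies to every $N_i$.

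By Proposition~\ref{generic-chain}, the sequence $\langle N_i:i<\kappa\rangle$ is $\subseteq$-increasing, is continuous at points of cofinality $\omega_1$, and has union $B$. The same then holds for $\langle N_i^+:i<\kappa\rangle$ and $B^+$. In particular, $B^+\cap V=B$. For $i<j$ we have $|N_i|^V\leq\nu_{X_i}<\delta_{X_j}$, so $N_i\in N_j$ by Lemma~\ref{magidor}(1), and hence $N_i^+\in N_j^+$. As $\kappa=\omega_2$, the model $B^+$ has size $\omega_2$, and this sequence is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In $V[G][h]$, let $F$ map finite sequences from $H_\theta[G][h]$ into $H_\theta[G][h]$, and let $\dot F$ be a name for $F$ that is forced to be such a function. The forcing $\PP*\dot\Sp$ has a dense subset of size $\lambda<\theta$. So there is in $V$ a function $F_0$ that assigns to each finite sequence of names in $H_\theta$ a name in $H_\theta$ for the corresponding value of $\dot F$. Since $\lambda$ is supercompact, some $\lambda$-Magidor model $B\prec H_\theta$ contains $\kappa$ and $\dot D$ and is closed under $F_0$. Then $B^+$ is closed under $F$. By Lemma~\ref{strong}, $B^+$ is indestructibly strongly $\omega_1$-guessing, and $B^+\cap\omega_3=B\cap\lambda\in\omega_3$. This holds for every regular $\theta>\lambda$, so $V[G][h]$ satisfies $\SGM$. Together with \eqref{arith}, this proves the theorem.
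\end{proof}

\end{document}
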